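\documentclass[12pt, notitlepage]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{nonumtheorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Polynomial bounds in the transference principle]{Polynomial Bounds in the Transference Principle for Vinogradov's Three Primes Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shao deduced Vinogradov's three primes theorem from a transference principle in which the pseudorandomness parameter is exponentially small in terms of the other data, and suggested that this loss might be avoidable. We show that a polynomially small parameter suffices, with no further assumption on the majorant, and we find the best possible lower bound for the number of solutions up to an absolute constant. We also remove the coprimality requirement from the regularity condition while keeping all bounds polynomial.
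\end{abstract}

\maketitle

\section{Introduction}

The transference principle of Green \cite{green} solves linear equations in a sparse set by comparing it with a pseudorandom majorant. Shao \cite{shao} found a version strong enough to derive Vinogradov's three primes theorem from Selberg's sieve, without $L$-functions. Our subject is the quantitative form of that result. Write $\hat f(\theta)=\sum_xf(x)e(x\theta)$, and let $P(Y)$ be the product of the primes up to $Y$.

\begin{definition}
A function $f:[1,N]\to\R$
\begin{enumerate}
\item is $\eta$-pseudorandom if $|\hat f(r/N)-N1_{r=0}|\le\eta N$ for all $r\in\Z/N\Z$;
\item satisfies the $(q,K)$ extension estimate if $\|\hat f\|_{L^q(\T)}\le KN^{1-1/q}$;
\item is $(\beta,\kappa)$-regular if $\sum f(u)f(v)\ge\kappa N^2$, the sum being over $u\le\beta N$ and $v\ge(1-\beta)N$ with $(v-u,P(\beta^{-1}))=1$;
\item is $(\beta,\kappa)$-spread if $\sum_{x\notin Q}f(x)\ge\kappa N$ for every arithmetic progression $Q$ with at most $(1-\beta)N$ terms.
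\end{enumerate}
\end{definition}

\begin{nonumtheorem}[Shao {\cite[Theorem 1.3]{shao}}]
Fix $0<\delta,\kappa<1$, $2<q<3$ and $K\ge1$. Put $N_1=N_2=\lfloor N/2\rfloor$ and $N_3=N$. For $i=1,2,3$ let $a_i,\nu_i:[1,N_i]\to\R$, and denote the average of $a_i$ by $\alpha_i$. Assume that
\begin{enumerate}
\item $0\le a_i\le\nu_i$;
\item $\alpha_i\ge\delta$ and $\frac12(\min(1,\alpha_1+\alpha_2)+\alpha_2)+\alpha_3\ge1+\delta$;
\item each $\nu_i$ is $\eta$-pseudorandom;
\item each $a_i$ satisfies the $(q,K)$ extension estimate;
\item $a_1$ is $(\delta/50,\kappa)$-regular.
\end{enumerate}
If $\eta$ is small enough and $N$ is large enough, then
\[ \mathcal R:=\sum_{n_1+n_2+n_3=N}a_1(n_1)a_2(n_2)a_3(n_3)\gg_{\delta,\kappa}N^2. \]
\end{nonumtheorem}

The proof replaces each $a_i$ by a bounded dense model, and for this $\eta$ has to be exponentially small in a power of $1/(\delta\kappa)$. Remark 1.4 of \cite{shao} raises the possibility of avoiding the loss. The Hahn--Banach method of Gowers and of Reingold, Trevisan, Tulsiani and Vadhan does not do so, since it produces a model with Fourier error $O((\log\eta^{-1})^{-3/2})$; see Prendiville's survey \cite{prendiville}. Helfgott and de Roton \cite{hdr} and Naslund \cite{naslund} save a logarithm in Roth's theorem in the primes, but they need correlation estimates for the majorant, which do not follow from (3). The later principle of Matom\"aki, Maynard and Shao \cite{mms} works under a different hypothesis, density above $1/3$ in every long progression, and it too passes through a dense model.

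Our main result answers Shao's question.

\begin{theorem}\label{thm:main}
There are absolute constants $C,c_0>0$ with the following property. Let $0<\delta<1$, $0<\kappa\le1/2$, $2<q<3$ and $K\ge1$, and suppose that
\begin{equation}\label{eta}
\eta=(\delta\kappa/K)^{C/(3-q)},\qquad N\ge\eta^{-1}.
\end{equation}
Then assumptions (1)--(5) imply that
\[ \mathcal R\ge c_0\,\kappa\log(2/\delta)\,N^2. \]
\end{theorem}

The lower bound is best possible apart from the value of $c_0$. A polynomial condition on $\eta$ is also necessary: with $\delta,q,K$ fixed, one can have $\mathcal R=0$ and $\eta=O(\kappa)$.

Some form of (5) is needed to exclude functions concentrated on a short interval or on a residue class. We show that it is enough to exclude just these.

\begin{theorem}\label{thm:spread}
In Theorem \ref{thm:main}, replace (5) by the assumption that $a_1$ is $(\delta/4,\kappa)$-spread. Then $\mathcal R\ge\kappa^CN^2$.
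\end{theorem}

The new assumption is weaker than (5); see Remark \ref{rem:weaker}. Theorem \ref{thm:spread} is a sparse analogue of Freiman's $3k-3$ theorem in the form given by Lev and Smeliansky \cite{ls}. (For robust versions in the dense setting, see Shao and Xu \cite{sx}.) We do not determine the best exponent in its conclusion.

The same method applies to the cyclic principle used by Li and Pan \cite{lp} and stated in \cite[Theorem 1.1]{shao}.

\begin{theorem}\label{thm:cyclic}
There are absolute constants $C,c_0>0$ with the following property. Let $\delta,q,K$ be as above, let $\eta=(\delta/2K)^{C/(3-q)}$, and let $N\ge\eta^{-1}$ be prime. Suppose that $a_i,\nu_i:[1,N]\to\R$ satisfy (1), (3) and (4), that $\alpha_i\ge\delta$, and that $\alpha_1+\alpha_2+\alpha_3\ge1+\delta$. Then for every integer $k$,
\[ \sum_{n_1+n_2+n_3\equiv k\ (\mathrm{mod}\ N)}a_1(n_1)a_2(n_2)a_3(n_3)\ge c_0\delta^2N^2. \]
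\end{theorem}

\begin{remark}
Once the primes up to $w$ have been removed by the $W$-trick, Selberg's majorant is $O_\epsilon(w^{-1+\epsilon})$-pseudorandom \cite[Theorem 5.1]{shao}. Thus $w$ may now be taken polynomial in $1/(\delta\kappa)$, which removes one of the three exponentials described at the end of \cite{shao}. We have not computed $C$, and make no numerical claim about the ternary Goldbach problem, which was settled by Helfgott \cite{helfgott}.
\end{remark}

Our proof does not construct a dense model. We smooth the $a_i$ along Bohr sets of \emph{bounded} rank, at polynomial cost. This need not preserve the number of solutions, but it leaves a usable trace of it: if there are few solutions, then two of the three local densities at $x,y,x+y$ rarely add up to more than $1$ where the third is positive. The main work is to choose the Bohr sets so that the two larger densities come close to $1$ on reasonably large sets. A level set argument then recovers the exact threshold. The use of $L^2$ information in place of pointwise bounds goes back to \cite{hdr}. The reduction modulo the diameter comes from \cite{ls} and \cite{shao}, and the level set argument is in the spirit of the Pr\'ekopa--Leindler inequality as used by Eberhard, Green and Manners \cite{egm}.

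Section \ref{sec:comb} contains two combinatorial results, and Section \ref{sec:fourier} the Fourier analysis. Theorems \ref{thm:main} and \ref{thm:cyclic} are proved in Section \ref{sec:trans}, and Theorem \ref{thm:spread} in Section \ref{sec:spread}. Section \ref{sec:sharp} gives the examples showing sharpness. Implied constants are absolute unless indicated otherwise.

\section{Weighted forms of the theorems of Pollard and Freiman}\label{sec:comb}

On a compact abelian group, $\E$ and $\PP$ denote the Haar mean and the Haar probability measure. We write $t_+=\max(t,0)$ and
\[ \Lambda(f_1,f_2,f_3)=\E_{x+y+z=0}f_1(x)f_2(y)f_3(z), \]
and identify sets with their indicator functions. We quote \cite[Proposition 6.1]{gr}.

\begin{lemma}[Green and Ruzsa]\label{lem:gr}
Let $H$ be a finite abelian group whose largest proper subgroup has size $D$. Let $A,B\subset H$, and let $r(x)$ count the representations $x=a+b$ with $a\in A$, $b\in B$. For integers $0\le s\le\min(|A|,|B|)$,
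\[ \sum_x\min(s,r(x))\ge s\min(|H|,|A|+|B|-D-s). \]
\end{lemma}

Call $H$ \emph{$\delta$-connected} if $|H|\ge1000/\delta$ and $D\le\delta|H|/40$.

\begin{lemma}\label{lem:pollard}
Let $H$ be $\delta$-connected, let $F_1,F_2,F_3:H\to[0,1]$, and put $t=\min(\E F_1,\E F_2,\E F_3,\sum_i\E F_i-1)$. Then
$\Lambda(F_1,F_2,F_3)\ge\frac14(t-\delta/30)_+^2$.
\end{lemma}

\begin{proof}
We may assume $t>\delta/30$, so that $L=t|H|-D>6$. Each $F_i$ dominates a convex combination of sets of size $k_i=\lfloor|H|\E F_i\rfloor$. For three such sets, Lemma \ref{lem:gr} with $s=\lfloor L/2\rfloor$ gives at least
\[ s\min(k_3,k_1+k_2+k_3-|H|-D-s)\ge(L-6)^2/4 \]
solutions to $x+y+z=0$. Finally $L-6\ge(t-\delta/30)|H|$.
\end{proof}

The next result obtains a comparable bound for a functional that only sees the pigeonhole principle. The superscript $j$ will index four scales of smoothing, from coarse to fine.

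\begin{proposition}\label{prop:levels}
Let $H$ be $\delta$-connected, and let $\delta\le m_1\le m_2\le m_3$ with $m_1+m_2+m_3\ge1+\delta$. For $1\le i\le3$ and $1\le j\le4$, let $f_i^j:H\to[0,1]$ have mean $m_i$. Suppose that
\begin{equation}\label{rule}
\E_{x+y+z=0}f_i^{j+1}(x)\bigl(f_k^j(y)+f_l^j(z)-1\bigr)_+\le\Xi
\end{equation}
whenever $\{i,k,l\}=\{1,2,3\}$ and $j\le3$, and that
\begin{equation}\label{peaks}
\PP(f_i^j\ge7/8)\ge\tfrac34m_1\qquad(i=2,3,\ j=1,2).
\end{equation}
Then $\Xi\gg\delta^2$.
\end{proposition}

\begin{proof}
Suppose that $\Xi/\delta^2$ is sufficiently small. For $0<s<1$ put
\[ B_s^j=\{f_2^j>s\},\quad C_s^j=\{f_3^j>1-s\},\quad e_s^j=\PP(B_s^j)+\PP(C_s^j)-1. \]
For $i=1$, \eqref{rule} says that
\begin{equation}\label{layer}
\int_0^1\Lambda(f_1^{j+1},B_s^j,C_s^j)\,ds\le\Xi.
\end{equation}
The integrand is at least $m_1(e_s^j)_+$, so
\begin{equation}\label{pair}
\int_0^1(e_s^j)_+\,ds\le\Xi/m_1\le\delta/100.
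\end{equation}
Since $\int e_s^j\,ds=m_2+m_3-1\ge\delta-m_1$, it follows that $m_1\le0.51$ and that $\int(-e_s^j)_+\,ds\le m_1$.

We first show that $X=\{f_1^2\ge1/4\}$ has density at least $m_1/2$. Otherwise $F=4f_1^21_{H\setminus X}$ takes values in $[0,1]$ and has mean at least $2m_1$. By Markov's inequality, the set of $s\in(1/8,7/8)$ with $e_s^1\ge-3m_1/2$ has measure at least $3/4-2/3$. For these $s$, \eqref{peaks} shows that Lemma \ref{lem:pollard} applies to $F,B_s^1,C_s^1$ with $t\ge m_1/2$. Then \eqref{layer} gives $\Xi\gg m_1^2$, a contradiction.

Next let $X'=\{f_2^2\ge7/8\}$. By \eqref{rule} with $i=3$ and $j=2$,
\[ \int_0^1\Lambda(X,X',C_s^3)\,ds=\Lambda(X,X',f_3^3)\le8\Xi. \]
If $\PP(C_s^3)>1-m_1$, then Lemma \ref{lem:pollard} applies with $t\ge m_1/4$, and the integrand is $\gg m_1^2\ge m_1(m_1+\PP(C_s^3)-1)$. The same argument works for $B_s^3$. Hence
\begin{equation}\label{holes}
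\int_0^1\Bigl((m_1+\PP(B_s^3)-1)_++(m_1+\PP(C_s^3)-1)_+\Bigr)ds\ll\Xi/m_1.
\end{equation}

Finally, let $t_s$ be the value of $t$ in Lemma \ref{lem:pollard} for $f_1^4,B_s^3,C_s^3$. Then
\[ t_s\ge m_1+e_s^3-(e_s^3)_+-(m_1+\PP(B_s^3)-1)_+-(m_1+\PP(C_s^3)-1)_+. \]
By \eqref{pair} and \eqref{holes}, $\int t_s\,ds\ge\delta/2$. Now \eqref{layer}, Lemma \ref{lem:pollard} and convexity give $\Xi\gg\delta^2$.
\end{proof}

The following lemma is needed only for Theorem \ref{thm:spread}. Its proof adapts that of Lev and Smeliansky \cite{ls}.

\begin{lemma}\label{lem:ls}
Let $\alpha,\beta:\Z/m\Z\to[0,1]$ be nonzero, and suppose that the support of $\alpha$ lies in no coset of a proper subgroup. Let $r\in\Z/m\Z$. Suppose that $h_z\ge\beta_{z-r}$ for all $z$, and that
\[ h_{x+y}\ge\max\bigl(\alpha_x+\beta_y,\ \beta_{x+y-r}+\min(1,\alpha_x+\beta_y)\bigr) \]
whenever $\alpha_x\beta_y>0$. Then $\E h\ge\min(1,\E\alpha+\E\beta)+\E\beta$.
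\end{lemma}

\begin{proof}
In $\Z/m\Z\times\T$, let $A$ be the union of the arcs $\{x\}\times[0,\alpha_x]$ with $\alpha_x>0$, and define $B$ likewise. If $s_z$ is the length of the fibre of $A+B$ over $z$, then $h_z\ge\beta_{z-r}+s_z$. So we may assume that $\PP(A+B)<\min(1,\PP(A)+\PP(B))$. By Kneser's theorem \cite[Satz 1]{kneser}, the stabilizer $H$ of $A+B$ is then open, and
\[ \PP(A+B)=\PP(A+H)+\PP(B+H)-\PP(H). \]
Here $H=H_0\times\T$ with $H_0$ proper. Thus $A$ meets at least two cosets of $H$, and $\PP(A+B)>\PP(B+H)$. Choose cosets $X,Y$ meeting $A,B$ respectively, with $X+Y$ disjoint from $(r,0)+B$. Define $g>0$ by $g\PP(H)=\PP(A)+\PP(B)-\PP(A+B)$. Then
\begin{align*}
\PP(A\cap X)+\PP(B\cap Y)&\ge2\PP(H)-\PP((A+H)\setminus A)-\PP((B+H)\setminus B)\\
&=(1+g)\PP(H).
\end{align*}
By averaging, each $z$ in the projection of $X+Y$ can be written as $x+y$ with $\alpha_x+\beta_y\ge1+g$. Both terms must be positive, so $h_z\ge1+g=\beta_{z-r}+s_z+g$. Therefore $\E h\ge\E\beta+\PP(A+B)+g\PP(H)=\E\alpha+2\E\beta$.
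\end{proof}

\section{Fourier analysis under a pseudorandom majorant}\label{sec:fourier}

\subsection{Conventions and Bessel's inequality}

In Sections \ref{sec:fourier}--\ref{sec:spread}, $\omega>0$ is a parameter smaller than a suitable absolute constant. A quantity is \emph{polynomial} if it is at most $\omega^{-O(1)}$, and $o(1)$ abbreviates $O(\omega^{10})$. We assume that $K$ is polynomial and that $\eta\le\omega^{C'/(3-q)}$, where the absolute constant $C'$ is chosen after all the others. Consequently
\[ \zeta=K^6\eta^{(3-q)/7} \]
remains $o(1)$ after multiplication by any polynomial quantity that occurs below. Enlarging $K$ or $\eta$ by a polynomial factor is harmless, and we do so without comment.

Let $G=\Z/M\Z$. For $f:G\to\mathbb C$ write $\tilde f(\xi)=\E_xf(x)e(-\xi x/M)$ and $\|f\|_A=\sum_\xi|\tilde f(\xi)|$. Call $f$ \emph{admissible} if $\|\tilde f\|_{\ell^q}\le K$ and $0\le f\le\nu$ for some $\nu$ with $|\tilde\nu(\xi)-1_{\xi=0}|\le\eta$ for all $\xi$.

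\begin{lemma}\label{lem:bessel}
If $f$ is admissible, $\psi:G\to[0,1]$ and $S\subset G$, then
\[ \sum_{\xi\in S}|\widetilde{f\psi}(\xi)|^2\le\E f\psi^2+4\eta|S|^2. \]
\end{lemma}

\begin{proof}
Let $\phi$ be the projection of $f\psi$ onto the frequencies in $S$, so that $\|\phi\|_A\le2|S|$. Then
\[ 2\E|\phi|^2=2\E f\psi\bar\phi\le\E f\psi^2+\E\nu|\phi|^2\le\E f\psi^2+\E|\phi|^2+\eta\|\phi\|_A^2.\qedhere \]
\end{proof}

For admissible $f,g$, let $S(f,g)$ consist of $0$ and all $\xi$ with $|\tilde f(\xi)|\ge\eta^{1/7}$ or $|\tilde g(\xi)|\ge\eta^{1/7}$. This set is symmetric and $\eta|S(f,g)|^2\ll\zeta$. If $p$ is also admissible, H\"older's inequality gives
\begin{equation}\label{tail}
\sum_{\xi\notin S(f,g)}|\tilde p\tilde f\tilde g|\le K^q\eta^{(3-q)/7}\le\zeta.
\end{equation}
Put $\Delta(f)=\min(\E f,|1-\E f|)$. The nonnegativity of $f$ and $\nu-f$, together with Lemma \ref{lem:bessel}, shows that
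\begin{equation}\label{var}
\max_{\xi\ne0}|\tilde f(\xi)|\le\Delta(f)+2\eta,\qquad
\sum_{\xi\in S(f,g)\setminus\{0\}}|\tilde f(\xi)|^2\le(\E f)(1-\E f)+O(\zeta).
\end{equation}
It follows that
\begin{equation}\label{fourth}
\sum_{\xi\ne0}|\tilde f(\xi)|^4\le\Delta(f)^3+O(\zeta).
\end{equation}
Also, for $t\ge\eta^{1/7}$, at most $(\E f+O(\zeta))/t^2$ frequencies satisfy $|\tilde f(\xi)|\ge t$.

A \emph{frame} is a set $\Theta\subset G$ with $1\in\Theta$ and $|\Theta|=O(1)$. Given a radius $\omega^{O(1)}\le\rho\le\omega^{10}$, put
\[ \psi(x)=\prod_{\theta\in\Theta}\bigl(1-\rho^{-1}\|\theta x/M\|\bigr)_+,\qquad w=\psi^2/\E\psi^2. \]
We call $w$ a \emph{kernel}. It is even and supported on $|x|\le\rho M$. Since $\tilde\psi\ge0$, we have $\|\psi\|_A=\psi(0)=1$. The usual lower bound for Bohr sets gives $\E\psi^2\ge(\rho/8)^{|\Theta|}$, so $\|w\|_A$ is polynomial. With convolution normalized by $\E$, an admissible $f$ therefore satisfies
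\[ f^w:=\min(1,f*w)=f*w+o(1). \]
We say that $\Theta$ \emph{spans} $\Gamma\subset G$ if every element of $\Gamma$ is an integer combination of $\Theta$ with coefficients of polynomial size. A set spanned by a frame has \emph{bounded rank}.

\subsection{Two pigeonhole principles}

\begin{lemma}\label{lem:global}
Let $p,f,g$ be admissible, with $\E p\ge\omega^3$ and $\E f+\E g=1-\lambda$. For $0<\epsilon\le1$ put $\Gamma_\epsilon=\{\xi:|\tilde p(\xi)|\ge(1-\epsilon)\E p\}$. Then
\[ \epsilon\Bigl(\E f-\sum_{\xi\in\Gamma_\epsilon}|\tilde f(\xi)|^2\Bigr)_+\le\lambda+\frac{2\Lambda(p,f,g)}{\E p}+o(1). \]
\end{lemma}

\begin{proof}
Let $S=S(f,g)$. Let $X$ and $X'$ be the sums of $|\tilde f|^2+|\tilde g|^2$ over $S\setminus\{0\}$ and $(S\cap\Gamma_\epsilon)\setminus\{0\}$, and let $Z=(\E f)(1-\E f)+(\E g)(1-\E g)$. By \eqref{tail} and \eqref{var},
\begin{align*}
2\Lambda(p,f,g)/\E p&\ge2\E f\,\E g-(1-\epsilon)X-\epsilon X'-o(1)\\
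&\ge2\E f\,\E g-Z+\epsilon(Z-X')-o(1).
\end{align*}
Now $Z-2\E f\,\E g=\lambda(1-\lambda)\le\lambda$. Moreover $Z-X'$ is the sum of $\E f-\sum_{S\cap\Gamma_\epsilon}|\tilde f|^2$ and the same expression for $g$, and both are at least $-O(\zeta)$.
\end{proof}

\begin{lemma}\label{lem:local}
If $p,f,g$ are admissible and $w$ is a kernel, then
\[ \E_{x+y+z=0}\,p(x)\bigl(f^w(y)+g^w(z)-1\bigr)_+\le2\Lambda(p,f,g)+o(1). \]
The same holds with $p$ replaced on the left by $p^{w'}$, where $w'$ has the same frame and its radius $\rho'$ is a sufficiently large fixed power of the radius $\rho$ of $w$.
\end{lemma}

\begin{proof}
Write $w=\psi^2/m$, $w'=\psi'^2/m'$ and $\psi_y=\psi(\cdot-y)$. Fix $x+y+z=0$. The functions $p_x=p(\psi'_x)^2$, $f\psi_y$ and $g\psi_z$ are admissible. Let $U,V$ be the projections of the last two onto $S(f\psi_y,g\psi_z)$, and put $V_s(t)=V(-s-t)$. These are real functions, and by \eqref{tail},
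\[ \Lambda(p_x,f\psi_y,g\psi_z)=\E_sp_x(s)\langle U,V_s\rangle+O(\zeta). \]
Lemma \ref{lem:bessel} and $\|\psi\|_A=1$ give
\[ \|U\|_2^2\le m(f*w)(y)+O(\zeta),\qquad\langle U,\psi_y\rangle=m(f*w)(y)+O(\zeta). \]
If $p_x(s)\ne0$, translation by $s-x$ changes $\psi$ by $O(\rho'/\rho)$ pointwise. Hence
\[ \|V_s\|_2^2\le m(g*w)(z)+O(\zeta),\qquad\langle V_s,\psi_y\rangle=m(g*w)(z)+O(\zeta+\rho'/\rho). \]
Expand the inequality $\|U+V_s-\psi_y\|_2^2\ge0$. As $\Lambda(p_x,f\psi_y,g\psi_z)$ is also nonnegative, we obtain
\[ 2\Lambda(p_x,f\psi_y,g\psi_z)\ge mm'(p*w')(x)\bigl(f^w(y)+g^w(z)-1\bigr)_+-O(\zeta+m'\rho'/\rho). \]
By Cauchy--Schwarz in $y$, the average of the left side over $x,y$ is at most $2mm'\Lambda(p,f,g)$. Dividing by $mm'$ proves the bound with $p*w'$, the error being $O(\zeta/(mm')+\rho'/(m\rho))=o(1)$. The bound with $p$ follows, because translation by an element of the support of $w'$ changes $g^w$ by $O(\rho'/(m\rho))$.
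\end{proof}

\subsection{Spectra of bounded rank}

We use two standard facts about a set $X\subset G$ of polynomial size. If $|X+X|\ll|X|$, then $X$ has bounded rank. If $X$ has $\gg|X|^3$ additive quadruples, then it has a subset of size $\gg|X|$ and bounded rank. These follow from Freiman's theorem and the Balog--Szemer\'edi theorem in $\Z$ (see \cite{tv}), since lifting $X$ to $[0,M)$ changes $|X+X|$ and the number of quadruples by a factor of at most $2$.

The energy estimate in the next proof is a version of Shkredov's \cite{shkredov}.

\begin{lemma}\label{lem:cover}
Fix $0<\epsilon<1$. If $f$ is admissible, $\E f\le\sigma$ and $\sigma\ge\omega$, then there is a set $\Gamma$, of rank bounded in terms of $\epsilon$, with $\sum_{\xi\notin\Gamma}|\tilde f(\xi)|^4\ll\epsilon^2\sigma^3$.
\end{lemma}

\begin{proof}
The set $X=\{\xi:|\tilde f(\xi)|\ge\epsilon\sigma\}$ has $O(\epsilon^{-2}\sigma^{-1})$ elements, and its complement contributes $O(\epsilon^2\sigma^3)$ by Lemma \ref{lem:bessel}. Let $X'\subset X$ have at least $\epsilon^2/\sigma$ elements, and let $E$ be its number of additive quadruples. Choose $\phi=\sum_{\xi\in X'}z_\xi e(-\xi\,\cdot/M)$, with $|z_\xi|=1$, so that $\E f\phi=\sum_{X'}|\tilde f|$. By H\"older's inequality,
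\[ (\epsilon\sigma|X'|)^4\le\sigma^3\E\nu|\phi|^4\le\sigma^3(E+\eta|X'|^4). \]
Thus $E\ge\frac12\epsilon^6|X'|^3$, and $X'$ has a subset of bounded rank and size $\gg_\epsilon1/\sigma$. After removing $O_\epsilon(1)$ such subsets from $X$, fewer than $\epsilon^2/\sigma$ frequencies remain, and they contribute at most $\epsilon^2\sigma^3$. Let $\Gamma$ be the union of the removed sets.
\end{proof}

\begin{lemma}\label{lem:boolean}
Let $\mu\ge\omega$, $\sigma\le2$ and $\epsilon=\sqrt{\mu/\sigma}\le1/8$. Suppose that $p,f,g$ are admissible and
\[ \E p\gg\mu^2/\sigma,\quad\Lambda(p,f,g)\ll\mu\,\E p,\quad\E f+\E g\ge1-O(\mu),\quad\Delta(f)\ll\sigma. \]
Then there is a frame $\Theta$, of size bounded independently of $\epsilon$, such that
\[ \E\min(f^w,1-f^w)\ll\epsilon\sigma \]
for every kernel $w$ whose frame contains $\Theta$ and whose radius is at most a suitable fixed power of $\omega$.
\end{lemma}

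\begin{proof}
It is enough to find $\Gamma$ of bounded rank with $\sum_\Gamma|\tilde f|^2\ge\E f-O(\epsilon\sigma)$. Indeed, if $\Theta$ spans $\Gamma$ then $\tilde w=1+o(1)$ on $\Gamma$, and Parseval's identity gives $\E f^w(1-f^w)\ll\epsilon\sigma$.

By Lemma \ref{lem:global}, the required inequality holds for $\Gamma_\epsilon$. If $|\Gamma_\epsilon|\le\epsilon/\sigma$, then by \eqref{var} it also holds for $\{0\}$. Otherwise
\[ |\Gamma_{1/2}|\ll1/\E p\ll\epsilon^{-4}\sigma^{-1}\le\epsilon^{-5}|\Gamma_\epsilon|. \]
There are $\gg\log(1/\epsilon)$ numbers $t=4^j\epsilon$ in $[\epsilon,1/8]$, so one of them satisfies $|\Gamma_{4t}|\ll|\Gamma_t|$. Now $2-2|\tilde p(\xi)|/\E p$ is the squared distance in $L^2(p/\E p)$ from $e(\xi\,\cdot/M)$ to the unimodular constants. The triangle inequality therefore gives $\Gamma_t+\Gamma_t\subset\Gamma_{4t}$. Hence $\Gamma_t$, and with it $\Gamma_\epsilon$, has bounded rank.
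\end{proof}

\section{The transference principle}\label{sec:trans}

\subsection{Functions on intervals}

Let $n\ge\eta^{-1}$. Intervals will be intervals of integers, and we write $\int_Jf=n^{-1}\sum_{x\in J}f(x)$. Call a function $f$ supported on $[1,2n]$ \emph{tame} if $\|\hat f\|_q\le Kn^{1-1/q}$ and $0\le f\le\nu$, where
\begin{equation}\label{tame}
\Bigl|\sum_{x\in J}(\nu(x)-1)e(\theta x)\Bigr|\le\eta n
\end{equation}
for all finite intervals $J\subset\Z$ and all real $\theta$. In particular $\int_Jf\le|J|/n+\eta$.

An $\eta$-pseudorandom $\nu\ge0$ on $[1,n]$, extended by $1$, satisfies \eqref{tame} with $O(\sqrt\eta)$ in place of $\eta$. To see this, let $J\subset[1,n]$ and write $\theta=r/n+\theta'$ with $|\theta'|\le1/n$. Replace $1_J$ by a piecewise linear minorant $\chi$ with slopes $O(1/(\sqrt\eta n))$. By Cauchy--Schwarz and Parseval, $\|\chi e(\theta'\cdot)\|_A\ll\eta^{-1/2}$ on $\Z/n\Z$. The difference $1_J-\chi$ has a piecewise linear majorant with the same norm bound and mean $O(\sqrt\eta)$. Testing $\nu-1$ against these functions proves the claim. Thus, with $\omega$ a large fixed power of $\delta\kappa/K$ (or of $\delta/2K$), the functions in our theorems are tame once $C$ is large.

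Take $G=\Z/8n\Z$, identified with $(-3n,5n]$. If $f$ is tame, then so is its restriction to an interval $J$, by M.~Riesz's theorem on partial sums, which is uniform for $2\le q\le3$. The Marcinkiewicz--Zygmund inequality $\sum_{r\in G}|\hat f(r/8n)|^q\ll n\|\hat f\|_q^q$ (see \cite{zygmund} for both results) then shows that
\[ f1_J\qquad\text{and}\qquad f_{[J]}:=f1_J+1_{G\setminus J} \]
are admissible. Put
\[ T(a,b,c)=n^{-2}\sum_{x,y\in G}a(x)b(y)c(x+y). \]
This is $64\Lambda(a,b,c(-\,\cdot))$. Reflection does not affect the hypotheses or conclusions in Section \ref{sec:fourier}, and we suppress it.

\begin{definition}
An \emph{end pair} is a pair of integers $0\le u\le\delta n/50$ and $(1-\delta/50)n\le v\le n$ with $(v-u,P(50/\delta))=1$. A tame function $c$ has \emph{overlap at least $\tau$} if, for any four kernels $w_1,\dots,w_4$ with frames of size at most $R$ and radii at least $\omega^R$, there is an end pair such that
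\[ \sum_{y=1}^{v-u}\min\bigl(c^{w_j}(u+y),c^{w_j}(v+y)\bigr)\ge\tau n\qquad(1\le j\le4). \]
Here $R$ is an absolute constant, large enough to cover the kernels constructed below.
\end{definition}

\begin{proposition}\label{prop:core}
Let $\omega\le\delta<1$. Let $a,b,c$ be tame, with $a,b$ supported on $[1,n]$, and put $\alpha=\int a$ and $\beta=\int b$. Suppose that $c$ has overlap at least $\tau$, that $\alpha,\beta,\tau\ge\delta$, and that $\alpha+\beta+\tau\ge1+\delta$. Then $T(a,b,c)\gg\delta^2$.
\end{proposition}

The proof takes the next three subsections. Write $T=T(a,b,c)$, and suppose for a contradiction that $T/\delta^2$ is sufficiently small. By symmetry let $\alpha\le\beta$. Let $\mu$ be the smallest and $\sigma$ the second smallest of $\alpha,\beta,\tau$; the largest is then at least $1-2\sigma$. There are three orderings:
\[ \text{(A) }\alpha\le\beta\le\tau,\qquad\text{(B) }\alpha\le\tau\le\beta,\qquad\text{(C) }\tau\le\alpha\le\beta. \]

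\subsection{Reduction to a cyclic group}

Let $w_1,\dots,w_4$ have a common frame, to be chosen later. The first radius is a large fixed power of $\omega$, and each later radius is a large fixed power of the previous one. Take the corresponding end pair and put $d=v-u$. Define functions on $\Z/d\Z$ by
\begin{align*}
f_a^j(x)&=a^{w_j}(u+x)&&(0\le x<d),\\
f_b^j(y)&=b^{w_j}(y)&&(1\le y\le d),\\
f_c^j(-z)&=\min\bigl(c^{w_j}(u+z),c^{w_j}(v+z)\bigr)&&(1\le z\le d).
\end{align*}
As $n-d\le\delta n/25$, their means are at least $\alpha-\delta/20$, $\beta-\delta/20$ and $\tau-\delta/20$. Make these bounds exact by setting some values to zero and lowering at most one further value of each function. Let $m_1\le m_2\le m_3$ be the three means in increasing order.

For $x,y$ in the ranges above, $x+y\equiv z\pmod d$ forces $x+y\in\{z,z+d\}$. Hence
\begin{equation}\label{lift}
f_c^j(-x-y)\le c^{w_j}((u+x)+y).
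\end{equation}
By Lemma \ref{lem:local}, \eqref{rule} holds with $\Xi\ll T+o(1)$. The group $\Z/d\Z$ is $0.85\delta$-connected, and $\sum m_i\ge1+0.85\delta$. Proposition \ref{prop:levels}, with $0.85\delta$ in place of $\delta$, therefore gives a contradiction provided that we can choose the frame so that \eqref{peaks} holds. We shall use the elementary inequality
\begin{equation}\label{peakbound}
\PP(f\ge7/8)\ge\E f-7\,\E\min(f,1-f)\qquad(0\le f\le1).
\end{equation}
Let $\epsilon_0$ be a small absolute constant.

\subsection{The case $\mu\le\epsilon_0\sigma$}

We look for a frame on which $b$ is nearly $\{0,1\}$-valued. First apply the overlap hypothesis to the kernel with frame $\{1\}$ and radius $\omega^{10}$. It yields an end pair $(u_0,v_0)$ and a function $h:[1,n]\to[0,1]$ with $\int h=\tau$, such that
\begin{equation}\label{h}
\min\Bigl(\int_{u_0+J}c,\int_{v_0+J}c\Bigr)\ge\int_Jh-o(1)
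\end{equation}
for all intervals $J\subset[1,n]$. Since $\delta\le\mu$, it follows that
\begin{equation}\label{window}
\int_{(s,n+t]}c\ge\int_{(s,n]}h+\int_{(0,t]}h-O(\mu)\qquad(0\le s,t\le n).
\end{equation}

Let $k$ be the function $1-h$, $h$ or $a+\nu-b$ on $[1,n]$ in cases (A), (B), (C) respectively, where $\nu$ is the majorant of $b$. Then $k\ge0$ and $\int k\ll\sigma$, and each point contributes $o(1)$ to this integral. So $[1,n]$ can be split into $O(\sigma/\mu)$ intervals $J$ with $\int_Jk\le\mu$.

In cases (A) and (B) we have $\int a=\mu$ and $T\le\mu^2$. By averaging, one of the intervals $J=(s,t]$ is such that $p=a1_J$ satisfies
\[ \int p\gg\mu^2/\sigma,\qquad T(p,b,c)\ll\mu\int p. \]

\emph{Case (A).} Let $I=(s,n+t]$, which contains $J+[1,n]$. Then $T(p,b,c_{[I]})=T(p,b,c)$, and \eqref{window} gives
\[ \int_I(1-c)\le1-\tau+\int_J(1-h)+O(\mu)\le\beta+O(\mu). \]
Thus Lemma \ref{lem:boolean} applies with $f=b$ and $g=c_{[I]}$.

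\emph{Case (B).} Let $I=(t,n+s]$ and $I_0=[1,n]$, so that $I-J\subset I_0$. Then $T(p,b_{[I_0]},c1_I)\le T(p,b,c)$, and \eqref{window} gives
\[ \int_Ic\ge\tau-\int_Jh-O(\mu)\ge1-\beta-O(\mu). \]
Thus Lemma \ref{lem:boolean} applies with $f=b_{[I_0]}$ and $g=c1_I$.

\emph{Case (C).} Now $\int h=\mu$. By averaging with the weights $\int_Jh$ and using \eqref{h}, we find an interval $J=(s,t]$ of the partition for which both $p^-=c1_{u_0+J}$ and $p^+=c1_{v_0+J}$ satisfy
\[ \int p^\pm\gg\mu^2/\sigma,\qquad T(a,b,p^\pm)\ll\mu\int p^\pm. \]
Put
\[ a^-=a1_{(0,s]},\quad I^-=(0,u_0+t],\qquad a^+=a1_{(t,n]},\quad I^+=(v_0+s-n,n]. \]
The support of $p^\pm$ minus that of $a^\pm$ lies in $I^\pm$, so $T(a^\pm,b_{[I^\pm]},p^\pm)\le T(a,b,p^\pm)$. We have $\E a^\pm+\E b_{[I^\pm]}=1-\lambda^\pm/8$, where $\lambda^\pm=\int_{I^\pm}(1-b)-\int a^\pm$. Lemma \ref{lem:global} shows that $\lambda^\pm\ge-O(\mu)$. On the other hand,
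\[ \lambda^-+\lambda^+=1-\alpha-\beta+\int_J(a+1-b)+O(\delta)\le O(\mu). \]
Hence both are $O(\mu)$. Since $\Delta(b_{[I^\pm]})\ll\sigma$, Lemma \ref{lem:boolean} applies with $p=p^\pm$, $f=b_{[I^\pm]}$ and $g=a^\pm$. Take the union of the two frames, and note that $I^-\cup I^+\supset[1,n]$.

\smallskip
For any interval $I$, the functions $b^w$ and $(b_{[I]})^w$ agree on $I$ apart from $o(1)n$ points near its ends. So in every case we have found a frame for which
\[ \E\min(f_b^j,1-f_b^j)\ll\sqrt{\epsilon_0}\,\sigma\qquad(j=1,2). \]
The function $f_b^j$ is one of the two with larger mean; let $f$ be the other. By \eqref{rule} there is an $x$ with
\[ \E_y\bigl(f_b^j(y)+f(-x-y)-1\bigr)_+\le\Xi/m_1\le m_1. \]
As $m_2+m_3\ge1-m_1$, this gives $\E_y|f_b^j(y)+f(-x-y)-1|\le3m_1$. Therefore $\E\min(f,1-f)\ll\sqrt{\epsilon_0}\,\sigma$ as well. Both functions have mean at least $\sigma/2$, so \eqref{peakbound} gives \eqref{peaks} if $\epsilon_0$ is small enough. Fix such an $\epsilon_0$.

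\subsection{The case $\mu>\epsilon_0\sigma$}

Let $\epsilon$ be a constant that is small in terms of $\epsilon_0$. Since $\alpha\le\sigma$, Lemma \ref{lem:cover} applies to $a$. Enlarge the resulting set $\Gamma$ to include all $|\xi|\le1/\sigma$, and let the frame span $\Gamma$. We have $\sum_{\xi\notin\Gamma}|\tilde b|^4\ll\sigma^3$. In case (A) this is \eqref{fourth}. In the other cases, apply \eqref{fourth} to $b_{[I_0]}$ with $I_0=[1,n]$, and use $\widetilde{1_{I_0}}(\xi)\ll1/|\xi|$. Hence
\begin{equation}\label{offgamma}
\sum_{\xi\notin\Gamma}|\tilde a(\xi)\tilde b(\xi)|^2\ll\epsilon\sigma^3.
\end{equation}

Fix $j$ and write $w=w_j$. In case (A), extend $c$ by $1$ outside $[1,2n]$, which does not change $T$, and put $\phi=1$. The overlap hypothesis shows that $\int_{[1,2n]}c\ge2\tau-o(1)$, so now $\E c\ge1-O(\sigma)$. In cases (B) and (C), choose $\phi:G\to[0,1]$ so that $\phi\cdot(c*w)$ equals $f_c^j(-z)$ at $u+z$ and $v+z$ for $1\le z\le d$, and vanishes elsewhere. In all cases put
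\[ c_1=\phi\cdot(c*w),\qquad c_2=(\phi*w)\cdot c. \]
These functions have the same mean, and $\Delta(c_1)=\Delta(c_2)\ll\sigma$. We have $c_1\le1+o(1)$. The function $c_2\le c$ is admissible, because $\|\phi*w\|_A\le\|w\|_A$.

Compare the Fourier expansions of $T(a*w,b*w,c_1)$ and $T(a,b,c_2)$. Their terms with $\xi\in\Gamma$ differ by $o(1)$ in total, since on the support of $w$ the characters in $\Gamma$ differ from $1$ by as small a power of $\omega$ as we wish. In each expansion the remaining terms total $O(\sqrt\epsilon\,\sigma^2)$. This follows from \eqref{offgamma} and Cauchy--Schwarz, using Parseval's identity for $c_1$, and \eqref{tail} and \eqref{var} for $c_2$. Lifting solutions as in \eqref{lift}, we conclude that
\begin{equation}\label{smallcount}
\Lambda(f_a^j,f_b^j,f_c^j)\ll T(a*w,b*w,c_1)\le T+O(\sqrt\epsilon\,\sigma^2).
\end{equation}

Let $Z$ be the sum of $\E\min(f,1-f)$ over $f=f_a^j,f_b^j,f_c^j$. The three functions $f+\min(f,1-f)=\min(2f,1)$ have means adding up to at least $1+0.85\delta+Z$. By Lemma \ref{lem:pollard}, the left side of \eqref{smallcount} is $\gg\min(m_1,Z)^2$. Since $m_1\gg\max(\delta,\epsilon_0\sigma)$, this forces $Z\le m_1/28$ when $\epsilon$ and $T/\delta^2$ are small enough. Now \eqref{peakbound} gives \eqref{peaks}, and Proposition \ref{prop:core} is proved. \qed

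\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:cyclic}}

\begin{corollary}\label{cor:cyclic}
Let $n$ be prime and $2\omega\le\delta<1$. Let $a,b,c$ be tame and supported on $[1,n]$, with integrals at least $\delta$ whose sum is at least $1+\delta$. Then
\[ \sum_{x+y\equiv z\ (\mathrm{mod}\ n)}a(x)b(y)c(z)\gg\delta^2n^2. \]
\end{corollary}

\begin{proof}
The periodic extension of $c$ to $[1,2n]$ is tame. The end pair $(0,n)$ shows that its overlap is at least $\int_{[1,n]}c-o(1)$. Apply Proposition \ref{prop:core} with $\delta/2$.
\end{proof}

Theorem \ref{thm:cyclic} follows on taking $c(z)=a_3(k-z\bmod N)$. This function is tame, since it consists of at most two reflected and translated interval restrictions of $a_3$.

\begin{lemma}\label{lem:ends}
Let $\omega\le\delta,\kappa<1$. Let $g,b,c$ be tame, with $g,b$ supported on $[1,n]$, and suppose that $g$ is $(\delta/50,\kappa)$-regular. Then $\kappa\log(2/\delta)\ll\delta^2$. Moreover, either $T(g,b,c)\gg\kappa\log(2/\delta)$, or $c$ has overlap at least $\int b+\int c-1-2\delta/3$.
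\end{lemma}

\begin{proof}
Put $Y=50/\delta$. Selberg's sieve provides weights $\lambda_k$ for $k\le Y$, with $\lambda_1=1$, $|\lambda_k|\le1$ and $\sum\lambda_k\lambda_l/[k,l]\le1/\log Y$. By \eqref{tame}, for every integer $t$ and every interval $J$ of length at most $\delta n$,
\begin{equation}\label{sieve}
\sum_{\substack{x\in J\\(x-t,P(Y))=1}}g(x)\le\sum_{x\in J}\nu(x)\Bigl(\sum_{k\mid x-t}\lambda_k\Bigr)^2\ll\frac{\delta n}{\log Y}.
\end{equation}
Summing this against $g(t)$ over $t\le\delta n/50$ gives the first assertion.

Given four kernels, put
\[ V(x)=\frac1n\sum_{j=1}^4\sum_{y\in G}\bigl(b^{w_j}(y)+c^{w_j}(x+y)-1\bigr)_+. \]
Lemma \ref{lem:local} gives $\int gV\ll T(g,b,c)+o(1)$. By \eqref{sieve}, the sum of $g(u)g(v)(V(u)+V(v))$ over all end pairs is $\ll(T(g,b,c)+o(1))\delta n^2/\log Y$. So, unless $T(g,b,c)\gg\kappa\log Y$, regularity provides an end pair with $V(u)+V(v)\le\delta/2$. For real $r,s,t$ we have
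\[ \min(s,t)\ge r+s+t-1-(r+s-1)_+-(r+t-1)_+. \]
Apply this to $r=b^{w_j}(y)$, $s=c^{w_j}(u+y)$ and $t=c^{w_j}(v+y)$, and sum over $1\le y\le d=v-u$. The result is at least
\[ n\int b+n\int c-3(n-d)-d-(\delta/2+o(1))n, \]
which suffices because $n-d\le\delta n/25$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $n=N_1$, $a=a_1$, $b=a_2$, and $c(z)=a_3(N-z)$ for $1\le z<N$. Then $\mathcal R=n^2T(a,b,c)$ and $\int c\ge2\alpha_3-o(1)$. By Lemma \ref{lem:ends} with $g=a$, we may assume that $c$ has overlap at least $\tau=\alpha_2+2\alpha_3-1-\delta$. Assumption (2) says precisely that $\tau\ge\delta$ and $\alpha_1+\alpha_2+\tau\ge1+\delta$, in addition to $\alpha_i\ge\delta$. Proposition \ref{prop:core} now gives $T(a,b,c)\gg\delta^2\gg\kappa\log(2/\delta)$.
\end{proof}

\section{Removing the coprimality condition}\label{sec:spread}

\begin{remark}\label{rem:weaker}
Under the hypotheses of Theorem \ref{thm:main}, $a_1$ is $(\delta/4,\kappa)$-spread. Indeed, let $Q$ be a progression with at most $(1-\delta/4)N_1$ terms. If its step is at most $50/\delta$, it contains no end pair, so $\kappa\le(\delta/50+o(1))\int_{\Z\setminus Q}a_1$. Otherwise $\int_Qa_1\le\delta/50+o(1)$, while $\alpha_1\ge\delta$ and $\kappa\le(\delta/50+o(1))^2$.
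\end{remark}

We shall split the problem into residue classes to a modulus that absorbs the small prime factors of $v-u$. The next lemma shows that a modulus of polynomial size is enough. Its weighted count of congruent pairs is the one in Gallagher's larger sieve \cite{gallagher}.

\begin{lemma}\label{lem:smooth}
Let $L\ge2$ be polynomial, and let $2\le Y\le L$. Let $u,v$ be independent random elements of $[1,n]$ with $u<v$, whose laws are bounded by $L\nu/n$ for some $\nu$ satisfying \eqref{tame}. Then with probability at least $1/2$, the largest $Y$-smooth divisor of $v-u$ is at most $L^{O(1)}$.
\end{lemma}

\begin{proof}
Let $\pi$ be the law of $u$. For polynomial $k$ we have $\pi(s\bmod k)\le2L/k$. Choose a class $s\bmod k$, with $k\le4L^2Y$, maximizing $\sqrt k\,\pi(s\bmod k)$. The maximum is at least $1$, so $k\le4L^2$. The law $\pi'$ obtained by conditioning on this class satisfies
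\begin{equation}\label{flat}
\pi'\le2L^2\nu/n,\qquad\pi'(t\bmod p)\le p^{-1/2}
\end{equation}
for all $t$ and all primes $p\le Y$ not dividing $k$. Remove this class and repeat with the normalized remainder, for as long as at least $1/10$ of the original mass is left. After replacing $L$ by $10L$, we have written at least $9/10$ of $\pi$ as a mixture of laws satisfying \eqref{flat}. Do the same for $v$. It is now enough to prove the assertion, with probability $3/4$, for two such laws, with moduli $k,k'\le4L^2$.

For $p\le Y$ with $p\nmid k$, put $f_p(x)=p\pi'(x\bmod p)-1$ and
\[ E_p=\sum_x\pi'(x)f_p(x)=p\sum_{t\bmod p}\pi'(t\bmod p)^2-1. \]
Under the uniform law modulo $P(Y)$, the $f_p$ are independent, with mean $0$, variance $E_p$ and $|f_p|\le\sqrt p$. For $2\le X\le Y$, let $f$ and $E$ be the sums of $f_p$ and $E_p$ over such primes in $[X,2X)$. Let $\ell$ be the least even integer with $X^\ell\ge(2L^2)^8$. Bernstein's inequality bounds the $L^\ell$ norm of $f$ under the uniform law by $O(\sqrt{\ell E}+\ell\sqrt X)$.

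The frequencies of $f^\ell$ have denominators at most $(2X)^\ell$, and its coefficients have absolute sum at most $(2X)^{2\ell}\le L^{O(1)}$. By \eqref{tame}, $\int_{[1,n]}\nu f^\ell$ is therefore within $o(1)$ of the uniform mean of $f^\ell$. Thus
\[ E\le\Bigl(\sum_x\pi'(x)f(x)^\ell\Bigr)^{1/\ell}\ll X^{1/8}\bigl(\sqrt{\ell E}+\ell\sqrt X\bigr), \]
and $E\ll X^{5/8}\log L$. The same bound holds for the quantities $E'_p$ attached to $v$. Since $\PP(p\mid v-u)\le(2+E_p+E'_p)/(2p)$ for $p\nmid kk'$, dyadic summation gives
\[ \sum_{p\le Y}\PP(p\mid v-u)\log p\ll\log(kk')+\log Y+\log L\ll\log L. \]
By Markov's inequality, $(v-u,P(Y))\le L^{O(1)}$ with probability at least $7/8$.

Finally, put $Z=64L^2$. If $j^2\mid v-u$ for a $Y$-smooth $j>Z$, then the same is true for some $j\in(Z,ZY]$. This has probability at most $\sum_{j>Z}4L^2/j^2\le1/8$. Outside the two exceptional events, the $Y$-smooth part of $v-u$ is at most $Z^2(v-u,P(Y))\le L^{O(1)}$.
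\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spread}]
Define $n,a,b,c$ as in the proof of Theorem \ref{thm:main}, and suppose that $T(a,b,c)\le\kappa^B$ for a large absolute constant $B$. Applying the spread condition to an interval gives $\kappa\le\delta/3$. Put $\delta_0=\kappa/100$ and $Y=50/\delta_0$.

Split $[1,n]$ into blocks of length between $\delta_0n/400$ and $\delta_0n/200$. Let $U,V$ be the first and last blocks on which $a$ has integral at least $\kappa\delta_0/1600$, and let $(t,t+n']$ be their convex hull. The integral of $a$ outside this hull is at most $\kappa/4$, so $n'>(1-\delta/4)n$. Replace $a$ by $a(t+\cdot)1_{[1,n']}$, $b$ by $b1_{[1,n']}$ and $c$ by $c(t+\cdot)1_{[1,2n']}$. This decreases their integrals by at most $\kappa/4$, $\delta/4+o(1)$ and $\delta/2+o(1)$. After renaming $n'$ as $n$, we have $T(a,b,c)\ll\kappa^B$, $\int a,\int b\ge\delta/2$ and
\begin{equation}\label{mean}
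\min\Bigl(1,\int a+\int b\Bigr)+\int b+\int c\ge2+\delta/2.
\end{equation}
Also, $a$ has integral at least $\kappa/2$ outside any residue class of modulus at least $2$.

Apply Lemma \ref{lem:smooth} to the normalized restrictions of $a$ to the two end blocks. By the pigeonhole principle there are $m\le\kappa^{-O(1)}$ and $r\bmod m$ such that the pairs $(u,v)$ from these blocks with
\[ u\equiv v\equiv r\pmod m,\qquad((v-u)/m,P(Y))=1 \]
satisfy $\sum a(u)a(v)\ge\kappa^{O(1)}n^2$.

Put $n_0=\lfloor n/m\rfloor$. For $0\le x,y,z<m$, define $a_x(k)=a(x+mk)$ and $b_y(k)=b(y+mk)$ on $[1,n_0]$, and $c_z(k)=c(z+mk)$ on $[1,2n_0]$. Detecting the residue classes by additive characters shows that these functions are tame at scale $n_0$, with parameters $O(m\eta)$ and $O(mK)$. Their integrals will be taken at that scale. The function $a_r$ is $(\delta_0/50,\kappa^{O(1)})$-regular. If $x+y\equiv z\pmod m$, then
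\begin{equation}\label{classcount}
T(a_x,b_y,c_z)\ll m^2\kappa^B,
\end{equation}
with the understanding that $b_y$ is translated by $1$ and cut off at $n_0$ when $x+y=z+m$. This adjustment changes its integral by $o(1)$.

Set $\alpha_x=\min(1,\int a_x)$ if $\int a_x\ge2\delta_0$, and $\alpha_x=0$ otherwise. Define $\beta_y$ in the same way, and put $h_z=2-\int c_z+3\delta_0$. We check the hypotheses of Lemma \ref{lem:ls}. Neither $\alpha$ nor $\beta$ vanishes identically, and the support of $\alpha$ lies in no coset of a proper subgroup because $2\delta_0+o(1)<\kappa/2$.

If $B$ is large, then \eqref{classcount} and Lemma \ref{lem:ends}, applied with $\delta_0$ to $a_r,b_{z-r},c_z$, show that $c_z$ has overlap at least
\[ \tau_z=\beta_{z-r}+\int c_z-1-\delta_0=\beta_{z-r}+1-h_z+2\delta_0. \]
An overlap is at most $1$, so $h_z\ge\beta_{z-r}$. Now suppose that $x+y\equiv z$ and $\alpha_x\beta_y>0$. Proposition \ref{prop:core} and \eqref{classcount} force $\tau_z\le(1-\alpha_x-\beta_y)_++2\delta_0$, that is,
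\[ h_z\ge\beta_{z-r}+\min(1,\alpha_x+\beta_y). \]
Next take a prime $p\in[3n_0,6n_0]$, and extend $c_z$ by $1$ on $(2n_0,p]$. This creates no new solutions modulo $p$. Corollary \ref{cor:cyclic}, at scale $p$ and with parameter $\delta_0/4$, gives $\alpha_x+\beta_y+\int c_z-2\le3\delta_0$. Thus $h_z\ge\alpha_x+\beta_y$.

Lemma \ref{lem:ls} now shows that the left side of \eqref{mean} is at most $2+9\delta_0+o(1)$, a contradiction.
\end{proof}

\section{Sharpness of the bounds}\label{sec:sharp}

In both examples $N=2n$, where $n$ is a sufficiently large multiple of $4$. We write $c(z)=a_3(N-z)$ and $V=[(1-\delta/50)n,n]$.

First let $\delta\le1/12$ and $0<t\le1$. Take $\nu_i=1$ and
\[ a_1=1_{[1,n/4]}+t1_V,\qquad a_2=1_{[1,n/4]},\qquad c=1_{(n/2,n]}+1_{((5/4-3\delta)n,2n)}. \]
Assumptions (1)--(4) hold with $K=1$ and any $\eta$. By Mertens' theorem, (5) holds with some $\kappa\asymp t\delta^2/\log(2/\delta)$. In any solution $x+y=z$ of nonzero weight, $x$ lies in $V$ and $z$ lies in a set of size $O(\delta n)$. Hence
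\[ \mathcal R\ll t\delta^2N^2\ll\kappa\log(2/\delta)N^2. \]
In view of Lemma \ref{lem:ends}, varying $t$ covers every possible order of magnitude of $\kappa$. Three intervals similarly show that $\delta^2$ is the correct order in Theorem \ref{thm:cyclic}.

Next let $\delta=1/10$, and let $p$ be a large prime. Let $\chi$ be the Legendre symbol modulo $p$, modified so that $\chi(0)=1$, and put $g=\sqrt p\,1_{V\cap p\Z}$. Take
\[ a_1=1_{[1,n/4]}+g,\qquad a_2=(1+\chi)1_{[1,n/4]},\qquad c=(1-\chi)1_{(n/2,2n)}, \]
with majorants $1+g$, $1+\chi$ and $1-\chi$. These majorants are $O(p^{-1/2})$-pseudorandom, the first because $\int g\ll p^{-1/2}$ and the others by the bound for Gauss sums. The extension estimates hold with $K=O(1)$, since $a_2$ and $c$ are bounded and $\|\hat g\|_q\ll p^{1/q-1/2}n^{1-1/q}$. The left side of the mean condition is $9/8+O(p^{-1/2})$, and (5) holds with $\kappa\asymp p^{-1/2}$. However $\mathcal R=0$: if $x,y\le n/4$ then $c(x+y)=0$, and if $p\mid x$ then $(1+\chi(y))(1-\chi(x+y))=0$. So the power of $\kappa$ in \eqref{eta} cannot be replaced by any exponent smaller than $1$.

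\begin{thebibliography}{99}

\bibitem{egm} S. Eberhard, B. Green and F. Manners, \emph{Sets of integers with no large sum-free subset}, Ann. of Math. 180 (2014), 621--652.

\bibitem{gallagher} P. X. Gallagher, \emph{A larger sieve}, Acta Arith. 18 (1971), 77--81.

\bibitem{green} B. Green, \emph{Roth's theorem in the primes}, Ann. of Math. 161 (2005), 1609--1636.

\bibitem{gr} B. Green and I. Z. Ruzsa, \emph{Sum-free sets in abelian groups}, Israel J. Math. 147 (2005), 157--188.

\bibitem{helfgott} H. A. Helfgott, \emph{The ternary Goldbach problem}, arXiv:1404.2224.

\bibitem{hdr} H. A. Helfgott and A. de Roton, \emph{Improving Roth's theorem in the primes}, Int. Math. Res. Not. (2011), 767--783.

\bibitem{kneser} M. Kneser, \emph{Summenmengen in lokalkompakten abelschen Gruppen}, Math. Z. 66 (1956), 88--110.

\bibitem{ls} V. F. Lev and P. Y. Smeliansky, \emph{On addition of two distinct sets of integers}, Acta Arith. 70 (1995), 85--91.

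\bibitem{lp} H. Li and H. Pan, \emph{A density version of Vinogradov's three primes theorem}, arXiv:math/0701240.

\bibitem{mms} K. Matom\"aki, J. Maynard and X. Shao, \emph{Vinogradov's theorem with almost equal summands}, arXiv:1610.02017.

\bibitem{naslund} E. Naslund, \emph{On improving Roth's theorem in the primes}, Mathematika 61 (2015), 49--62.

\bibitem{prendiville} S. Prendiville, \emph{Four variants of the Fourier-analytic transference principle}, arXiv:1509.09200.

\bibitem{shao} X. Shao, \emph{A new proof of Vinogradov's three primes theorem}, arXiv:1303.2276. Numbering refers to the version of March 2013.

\bibitem{sx} X. Shao and M. W. Xu, \emph{A robust version of Freiman's $3k-4$ theorem and applications}, arXiv:1711.11060.

\bibitem{shkredov} I. D. Shkredov, \emph{On sets of large trigonometric sums}, Izv. Math. 72 (2008), 149--168.

\bibitem{tv} T. Tao and V. Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.

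\bibitem{zygmund} A. Zygmund, \emph{Trigonometric Series}, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
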